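\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{typearea}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{Th}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{Cor}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\KDU}{\tilde{\mathbb{K}}}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\neutral}{\mathbf{e}}
\newcommand{\sas}{S\alpha S}
\newcommand{\deq}{\overset{\scriptscriptstyle\mathcal{D}}{=}}
\newcommand{\wto}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
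\newcommand{\BL}{\mathrm{BL}}

\begin{document}

\begin{center}
  {\bfseries\LARGE A short proof of the LePage\\[3mm]
    representation on convex cones}\\[8mm]
  Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}
  \small Davydov, Molchanov and Zuyev proved that a strictly
  $\alpha$-stable random element with $\alpha\in(0,1)$ in a convex
  cone with a sub-invariant norm is distributed as the sum of a
  Poisson process. Their proof uses harmonic analysis on semigroups.
  It requires a separating family of characters, a compactness
  property of the unit sphere and the absence of a Gaussian component.

  We give a short proof that needs none of these three assumptions.
  An elementary inequality shows that the rescaled convolution roots
  of a stable law, suitably weighted, form a Cauchy sequence in the
  bounded Lipschitz metric. The limit provides a L\'evy measure on the
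  cone itself, and a truncation identifies the series. We also give
  short proofs of the same authors' limit theorem for normalised sums
  and of their characterisation of stable laws by homogeneous Laplace
  exponents.
\end{quotation}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\KK$ be a convex cone, that is, an abelian semigroup whose
elements can be multiplied by positive numbers. A random element $\xi$
in $\KK$ is called strictly $\alpha$-stable ($\sas$), where
$\alpha\neq0$, if its independent copies $\xi_1,\xi_2$ satisfy
\begin{equation}
  \label{eq:stable}
  a^{1/\alpha}\xi_1+b^{1/\alpha}\xi_2\deq(a+b)^{1/\alpha}\xi\,,
  \qquad a,b>0\,.
\end{equation}
The standard example is the sum of the LePage series
\begin{equation}
  \label{eq:lepage}
  c\sum_{k=1}^\infty\Gamma_k^{-1/\alpha}\eps_k\,,
\end{equation}
built from the points $\Gamma_1<\Gamma_2<\cdots$ of a unit rate
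Poisson process on $(0,\infty)$ and an independent i.i.d.\ sequence
$\{\eps_k\}$ on the unit sphere. For $\alpha\in(0,1)$ there are no
other examples in Euclidean or separable Banach spaces, see
\cite{lwz,ros}, or among compact convex sets with Minkowski addition,
see \cite{gh}.

The general theory is due to Davydov, Molchanov and Zuyev \cite{dmz}.
It culminates in the representation theorem \cite[Th.~7.14]{dmz}: if
$\KK$ has a sub-invariant norm and $\alpha\in(0,1)$, then each a.s.\
non-zero $\sas$ random element without Gaussian component is
distributed as \eqref{eq:lepage}, provided that $\KK$ has a suitably
regular separating family of characters and a compact or weakly
compact unit sphere. Its proof has the following stages:
\begin{itemize}
\item the Laplace exponent of $\xi$ is shown to be homogeneous;
\item the L\'evy--Khinchin formula for negative definite functions on
  semigroups \cite{bcr} supplies a L\'evy measure on the second dual
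  of $\KK$;
\item compactness is used to bring this measure back to $\KK$;
\item the linear term and the compensator are eliminated, and Laplace
  transforms are compared.
\end{itemize}
Evans and Molchanov \cite{em18} later obtained LePage series in cones
without a norm by means of a general polar decomposition. They assume
from the outset that the L\'evy measure is carried by the cone. For
the particular cone of metric measure spaces they obtain this measure
from the jumps of a L\'evy process \cite{em17}.

We replace all four stages by a direct construction of the L\'evy
measure on $\KK$. Put $w(x)=\min(\|x\|,1)$. If $f$ is $w^2$ times a
bounded Lipschitz function, then
\begin{displaymath}
  |f(x+y)-f(x)-f(y)|\leq\mathrm{const}\cdot w(x)w(y)\,.
\end{displaymath}
The right-hand side is a product, so its expectation factorises for
independent summands. Together with a tail bound, this shows that
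$n\E f(n^{-1/\alpha}\xi)$ is a Cauchy sequence, uniformly over a class
of $f$ that metrises weak convergence. No tightness argument is then
required. The resulting Theorem~\ref{th:main} contains
\cite[Th.~7.14]{dmz} and applies to all cones with a sub-invariant
norm, even if their characters do not separate points.

The other ingredients are known. The observation that regular
variation of a $\sas$ law leads to its LePage representation is
\cite[Th.~4.8]{dmz}; we reprove it by the customary truncation of
small summands. On the line, obtaining the L\'evy measure from
convolution roots weighted by a function like $w^2$ goes back to
Khinchin, see \cite[Ch.~XVII]{feller}. For seminorms on vector spaces,
the tail bound and the existence of $\lim t^\alpha\P\{\|\xi\|>t\}$
were established by de Acosta \cite{aco75,aco77}, and Byczkowski and
\.Zak \cite{bz} proved the existence of the corresponding limit for
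convolution semigroups. These results on the distribution of the norm
are the nearest predecessors of Section~\ref{sec:repr}. We have not
found the Cauchy estimate for the whole measure in the literature.

Section~\ref{sec:cones} fixes the setting. The truncation argument is
given in Section~\ref{sec:sums}, where it also yields the limit
theorem \cite[Th.~4.7]{dmz}. Section~\ref{sec:repr} constructs the
L\'evy measure and proves the representation theorem. The whole proof
consists of Lemmas~\ref{lem:sums}, \ref{lem:tail}, \ref{lem:add}
and~\ref{lem:levy}.

Section~\ref{sec:laplace} is independent of this proof. It gives a
short derivation of the other central result of \cite{dmz}, the
characterisation of stability by homogeneity of the Laplace exponent
\cite[Th.~5.15]{dmz}. Section~\ref{sec:examples} presents cones to
which the representation now extends and shows that the remaining
assumptions are needed. No result of \cite{dmz} is used in our proofs.
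Its statements are quoted with the numbers of the arXiv version.

\section{Convex cones and LePage series}
\label{sec:cones}

\subsection{Sub-invariant norms}

\begin{definition}
  \label{def:cone}
  A \emph{convex cone} is a Polish space $\KK$ with a continuous,
  commutative and associative addition having a neutral element
  $\neutral$, and a continuous map $(a,x)\mapsto ax$ from
  $(0,\infty)\times\KK$ to $\KK$, such that $a(x+y)=ax+ay$,
  $a(bx)=(ab)x$, $1x=x$ and $a\neutral=\neutral$.

  The cone has a \emph{sub-invariant norm} if its complete metric $d$
  and a point $\zero$, called the origin, are such that
  $\|x\|=d(x,\zero)$ satisfies $\|ax\|=a\|x\|$ and
  \begin{equation}
    \label{eq:subinv}
    d(x+y,x)\leq\|y\|\,,\qquad x,y\in\KK\,.
  \end{equation}
\end{definition}

This is the setting of \cite[Sec.~2]{dmz}. In particular, completeness
is a standing assumption there, and it is used for the metric $d$ to
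sum the LePage series in \cite[Th.~3.6]{dmz}. Neither cancellation nor
the law $(a+b)x=ax+bx$ is assumed.

\emph{Until the end of Section~\ref{sec:repr}, the cone $\KK$ has a
  sub-invariant norm and $\alpha\in(0,1)$.} Taking $x=\neutral$ and
$y=\zero$ in \eqref{eq:subinv} gives $\zero=\neutral$. The triangle
inequality gives
\begin{equation}
  \label{eq:norm}
  \bigl|\,\|x+y\|-\|x\|\,\bigr|\leq\|y\|\,,
\end{equation}
so the norm is subadditive. Write $\Sph=\{x:\|x\|=1\}$ and
$\KK'=\KK\setminus\{\zero\}$. The homeomorphism
$x\mapsto(\|x\|,x/\|x\|)$ identifies $\KK'$ with
$(0,\infty)\times\Sph$. Empty sums equal $\zero$.

\subsection{Weak convergence}

For a measure $\nu$, write $\nu(f)=\int f\,d\nu$ and let $\nu|^r$ be
the restriction of $\nu$ to $\{x:\|x\|>r\}$. Weak convergence is
denoted by $\wto$. Let $\BL$ be the family of functions
$g:\KK\to[-1,1]$ with $|g(x)-g(y)|\leq d(x,y)$. We use two textbook
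facts about complete separable metric spaces.
\begin{description}
\item[(F1)] The distance $\sup_{g\in\BL}|\mu(g)-\mu'(g)|$ between
  probability measures is a complete metric, and it metrises weak
  convergence \cite[Th.~11.3.3, Cor.~11.5.5]{dudley}.
\item[(F2)] If $\nu_n\wto\nu$ for finite measures, then
  $\nu_n(f)\to\nu(f)$ for each bounded Borel function $f$ that is
  continuous $\nu$-almost everywhere, and
  $\nu_n^{\otimes k}\wto\nu^{\otimes k}$ for each $k$
  \cite[Th.~2.7, 2.8]{bill}.
\end{description}
Since the addition is continuous, the convolution powers in
\textbf{(F2)} also converge: $\nu_n^{*k}\wto\nu^{*k}$.

\subsection{LePage series}
\label{sec:series}

Given a finite measure $\sigma$ on $\Sph$, define the measure
$\Lambda_{\alpha,\sigma}$ on $\KK'$ by
\begin{displaymath}
  \Lambda_{\alpha,\sigma}((r,\infty)\times G)=r^{-\alpha}\sigma(G)
\end{displaymath}
for $r>0$ and Borel $G\subset\Sph$. Let $c=\sigma(\Sph)^{1/\alpha}$
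and let the $\eps_k$ have distribution $\sigma/\sigma(\Sph)$. By the
marking and mapping theorems, the points
$c\Gamma_k^{-1/\alpha}\eps_k$ form a Poisson process $\Pi$ with
intensity measure $\Lambda_{\alpha,\sigma}$.

Since $\Gamma_k/k\to1$ a.s.\ and $\alpha<1$, the norms of these points
are summable. By \eqref{eq:subinv} and \eqref{eq:norm}, the partial
sums of \eqref{eq:lepage} a.s.\ form a Cauchy sequence. Denote its
limit by $Y_\sigma$; if $\sigma=0$, let $\Pi$ be empty and
$Y_\sigma=\zero$. The sum $Y_\sigma^{(r)}$ of the points of $\Pi$ with
norm greater than $r$ is one of the partial sums, and
$Y_\sigma^{(r)}\to Y_\sigma$ a.s.\ as $r\downarrow0$.

The random element $Y_\sigma$ is $\sas$. Indeed, if $\Pi_1,\Pi_2$ are
independent copies of $\Pi$, then the superposition of
$a^{1/\alpha}\Pi_1$ and $b^{1/\alpha}\Pi_2$ is a Poisson process with
intensity measure $(a+b)\Lambda_{\alpha,\sigma}$, as is
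$(a+b)^{1/\alpha}\Pi$. Adding up the points with norm greater than $r$
in each process and letting $r\downarrow0$ gives \eqref{eq:stable}.

\section{Convergence of sums}
\label{sec:sums}

The following lemma passes from the distribution of a single summand
to that of the sum.

\begin{lemma}
  \label{lem:sums}
  For each $n$, let $X_{n1},\dots,X_{nn}$ be i.i.d.\ random elements
  in $\KK$, and put $\Lambda_n=n\P\{X_{n1}\in\cdot\,\}$. Suppose that
  \begin{gather}
    \label{eq:large}
    \Lambda_n|^r\wto\Lambda_{\alpha,\sigma}|^r
    \quad\text{for all } r>0\,,\\
    \label{eq:small}
    \lim_{r\downarrow0}\,\limsup_{n\to\infty}\,
    n\E\min(\|X_{n1}\|,r)=0\,.
  \end{gather}
  Then $S_n=X_{n1}+\cdots+X_{nn}\wto Y_\sigma$.
\end{lemma}
\begin{proof}
  Fix $r>0$, and let $\lambda_n$ and $\lambda$ be the total masses of
  the two sides of \eqref{eq:large}. Let $S_n^{(r)}$ be the sum of
  those $X_{ni}$ whose norm exceeds $r$. Conditioning on the number of
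  summands shows that $S_n^{(r)}$ and $Y_\sigma^{(r)}$ have
  distributions
  \begin{displaymath}
    \sum_{k=0}^n\binom{n}{k}\frac{1}{n^k}
    \Bigl(1-\frac{\lambda_n}{n}\Bigr)^{n-k}(\Lambda_n|^r)^{*k}
    \qquad\text{and}\qquad
    \sum_{k=0}^\infty\frac{e^{-\lambda}}{k!}
    (\Lambda_{\alpha,\sigma}|^r)^{*k}\,.
  \end{displaymath}
  The first sum converges to the second term by term by \textbf{(F2)},
  and its $k$th term has mass at most $(\sup_n\lambda_n)^k/k!$. Hence
  $S_n^{(r)}\wto Y_\sigma^{(r)}$.

  By \eqref{eq:subinv} and \eqref{eq:norm},
  $d(S_n,S_n^{(r)})\leq\sum_i\min(\|X_{ni}\|,r)$. Therefore, for
  $g\in\BL$,
  \begin{displaymath}
    |\E g(S_n)-\E g(S_n^{(r)})|\leq n\E\min(\|X_{n1}\|,r)\,.
  \end{displaymath}
  It remains to use \textbf{(F1)} and \eqref{eq:small}, letting first
  $n\to\infty$ and then $r\downarrow0$.
\end{proof}

The limit theorem \cite[Th.~4.7]{dmz} is a direct consequence. It is
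not needed later.

\begin{Cor}
  \label{cor:attraction}
  Let $\zeta,\zeta_1,\zeta_2,\dots$ be i.i.d.\ in $\KK'$, and let
  $b_n=n^{1/\alpha}L(n)$ with $L$ slowly varying. Suppose that, for a
  finite measure $\sigma$ on $\Sph$,
  \begin{displaymath}
    n\P\{\zeta/\|\zeta\|\in G,\ \|\zeta\|>rb_n\}\to r^{-\alpha}\sigma(G)
  \end{displaymath}
  whenever $r>0$ and $G\subset\Sph$ is a Borel set with
  $\sigma(\partial G)=0$. Then
  $b_n^{-1}(\zeta_1+\cdots+\zeta_n)\wto Y_\sigma$.
\end{Cor}
\begin{proof}
  Take $X_{ni}=b_n^{-1}\zeta_i$. The measures in \eqref{eq:large}
  converge in total mass and on the sets $(s,t]\times G$ with $r\leq
  s<t$ and $\sigma(\partial G)=0$. These sets form a $\pi$-system, and
  every open subset of $(r,\infty)\times\Sph$ is a countable union of
  them. This implies \eqref{eq:large}, see \cite[Th.~2.2]{bill}.

  Let $V\geq1$ be a non-decreasing asymptotic inverse of
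  $t^{1/\alpha}L(t)$, see \cite[Sec.~1.5]{bgt}, and put
  $H(t)=\P\{\|\zeta\|>t\}+1/V(t)$. (The second term only serves to
  cover the case $\sigma=0$.) Then
  $nH(rb_n)\to(\sigma(\Sph)+1)r^{-\alpha}$ for all $r>0$, so the
  monotone function $H$ is regularly varying with index $-\alpha$
  \cite[Sec.~VIII.8]{feller}. Karamata's theorem states that
  $\int_0^TH(t)\,dt\sim TH(T)/(1-\alpha)$ as $T\to\infty$. Thus
  \begin{displaymath}
    n\E\min(\|X_{n1}\|,r)\leq\frac{n}{b_n}\int_0^{rb_n}H(t)\,dt
    \to\frac{\sigma(\Sph)+1}{1-\alpha}\,r^{1-\alpha}\,,
  \end{displaymath}
  which gives \eqref{eq:small}.
\end{proof}

\section{LePage representation of stable laws}
\label{sec:repr}

Let $\xi$ be a $\sas$ random element in $\KK$ with independent copies
$\xi_1,\xi_2,\dots$ By \eqref{eq:stable} and induction,
\begin{equation}
  \label{eq:nsum}
  \xi_1+\cdots+\xi_n\deq n^{1/\alpha}\xi\,,\qquad n\geq1\,.
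\end{equation}
We shall verify the two conditions of Lemma~\ref{lem:sums} for
$X_{ni}=n^{-1/\alpha}\xi_i$. Accordingly, from now on
\begin{displaymath}
  \Lambda_n=n\P\{n^{-1/\alpha}\xi\in\cdot\,\}\,.
\end{displaymath}

\subsection{Tail bound}

Condition \eqref{eq:small} holds because one large summand is unlikely
to be cancelled by the others.

\begin{lemma}
  \label{lem:tail}
  There is a constant $C>0$ such that
  \begin{displaymath}
    n\E\min(\|n^{-1/\alpha}\xi\|,r)\leq Cr^{1-\alpha}\,,
    \qquad n\geq1,\ r>0\,.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Put $F(t)=\P\{\|\xi\|>t\}$ and choose $s>0$ with $F(s)\leq1/4$. Fix
  $n$ and write $u=nF(2sn^{1/\alpha})$. Let $N$ be the number of
  indices $i\leq n$ such that
  \begin{displaymath}
    \|\xi_i\|>2sn^{1/\alpha}\qquad\text{and}\qquad
    \Bigl\|\sum_{j\leq n,\;j\neq i}\xi_j\Bigr\|\leq sn^{1/\alpha}\,.
  \end{displaymath}
  These two events are independent, and the second has probability at
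  least $3/4$ by \eqref{eq:nsum}. Hence $\E N\geq3u/4$. Ignoring the
  second event gives $\E N^2\leq u+u^2$. If $N>0$, then
  $\|\xi_1+\cdots+\xi_n\|>sn^{1/\alpha}$ by \eqref{eq:norm}, so that
  $\P\{N>0\}\leq F(s)\leq1/4$. The Cauchy--Schwarz inequality
  $(\E N)^2\leq\P\{N>0\}\E N^2$ now yields
  \begin{displaymath}
    \tfrac{9}{16}u^2\leq\tfrac14(u+u^2)\,,
  \end{displaymath}
  whence $u\leq4/5$.

  Thus $F(2sn^{1/\alpha})\leq1/n$ for all $n$. For $t\geq2s$, the
  choice $n=\lfloor(t/2s)^\alpha\rfloor$ gives
  $F(t)\leq2(2s)^\alpha t^{-\alpha}$, and this bound is trivial for
  $t<2s$. Finally,
  \begin{displaymath}
    n\E\min(\|n^{-1/\alpha}\xi\|,r)=\int_0^r nF(tn^{1/\alpha})\,dt
    \leq\frac{2(2s)^\alpha}{1-\alpha}\,r^{1-\alpha}\,.\qedhere
  \end{displaymath}
\end{proof}

\subsection{Construction of the L\'evy measure}

Recall that $w(x)=\min(\|x\|,1)$. By \eqref{eq:norm},
$|w(x+y)-w(x)|\leq w(y)$; in particular, $w$ is subadditive. The next
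inequality is the key step.

\begin{lemma}
  \label{lem:add}
  If $f=w^2g$ with $g\in\BL$, then, for all $x_1,\dots,x_m\in\KK$,
  \begin{equation}
    \label{eq:add}
    \Bigl|f(x_1+\cdots+x_m)-\sum_{i=1}^mf(x_i)\Bigr|
    \leq6\sum_{i<j}w(x_i)w(x_j)\,.
  \end{equation}
\end{lemma}
\begin{proof}
  Consider two points $x,y$, labelled so that $w(y)\leq w(x)$. By
  \eqref{eq:subinv}, $|g(x+y)-g(x)|\leq\min(\|y\|,2)\leq2w(y)$.
  Therefore
  \begin{align*}
    |f(x+y)-f(x)-f(y)|
    &\leq|w(x+y)^2-w(x)^2|+w(x)^2|g(x+y)-g(x)|+w(y)^2\\
    &\leq3w(x)w(y)+2w(x)w(y)+w(x)w(y)\,.
  \end{align*}
  This is \eqref{eq:add} for $m=2$. For general $m$, apply it to the
  pairs $x_1+\cdots+x_{j-1}$ and $x_j$, sum over $j=2,\dots,m$, and
  use the subadditivity of $w$.
\end{proof}

\begin{lemma}
  \label{lem:levy}
  There is a finite measure $\sigma$ on $\Sph$ such that
  $\Lambda_n|^r\wto\Lambda_{\alpha,\sigma}|^r$ for all $r>0$.
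\end{lemma}
\begin{proof}
  \textsl{Convergence.} Let $f=w^2g$ with $g\in\BL$. Apply
  \eqref{eq:add} to the independent random elements
  $x_i=(nm)^{-1/\alpha}\xi_i$, $i=1,\dots,m$. Their sum is distributed
  as $n^{-1/\alpha}\xi$, and $\E w(x_i)\leq C/(nm)$ by
  Lemma~\ref{lem:tail}. Taking expectations and multiplying by $n$, we
  obtain
  \begin{displaymath}
    |\Lambda_n(f)-\Lambda_{nm}(f)|
    \leq 6n\binom m2\Bigl(\frac{C}{nm}\Bigr)^2\leq\frac{3C^2}{n}\,.
  \end{displaymath}
  The same holds with $n$ and $m$ interchanged, so
  \begin{equation}
    \label{eq:cauchy}
    \sup_{g\in\BL}|\Lambda_n(w^2g)-\Lambda_m(w^2g)|
    \leq3C^2\Bigl(\frac1n+\frac1m\Bigr)\,.
  \end{equation}
  Since $\Lambda_n(w^2)\leq\Lambda_n(w)\leq C$,
  \begin{displaymath}
    \mu_n=C^{-1}w^2\Lambda_n+\bigl(1-C^{-1}\Lambda_n(w^2)\bigr)\delta_\zero
  \end{displaymath}
  is a probability measure. By \eqref{eq:cauchy}, which includes the
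  case $g=1$, the sequence $\{\mu_n\}$ is Cauchy in the metric from
  \textbf{(F1)}. Hence $\mu_n\wto\mu$ for some $\mu$. Define
  $\Lambda=Cw^{-2}\mu$ on $\KK'$. All measures $\Lambda|^r$ are
  finite. By \textbf{(F2)} applied to $h/w^2$,
  \begin{equation}
    \label{eq:limit}
    \Lambda_n(h)\to\Lambda(h)
  \end{equation}
  for each bounded Borel function $h$ that vanishes near $\zero$ and
  is continuous $\Lambda$-almost everywhere.

  \textsl{Homogeneity.} Let $A$ be the set of $a>0$ such that
  $\int h(ax)\,\Lambda(dx)=a^\alpha\Lambda(h)$ for all bounded
  continuous $h$ vanishing near $\zero$. This set is a multiplicative
  group, and it is closed in $(0,\infty)$ by dominated convergence.
  The definition of $\Lambda_n$ gives
  \begin{displaymath}
    \int h(k^{-1/\alpha}x)\,\Lambda_n(dx)=k^{-1}\Lambda_{kn}(h)\,,
  \end{displaymath}
  so $k^{-1/\alpha}\in A$ for all integers $k\geq1$ by
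  \eqref{eq:limit}. Thus $A=(0,\infty)$. The functions $h$ determine
  $\Lambda$, whence $\Lambda(rB)=r^{-\alpha}\Lambda(B)$ for all $r>0$
  and Borel $B\subset\KK'$. In other words,
  $\Lambda=\Lambda_{\alpha,\sigma}$ with
  $\sigma(G)=\Lambda((1,\infty)\times G)$.

  In particular, $\Lambda$ does not charge the sphere
  $\{x:\|x\|=r\}$. So \eqref{eq:limit} applies to the product of any
  bounded continuous function and the indicator of $\{x:\|x\|>r\}$,
  which is the assertion.
\end{proof}

\subsection{Representation theorem}

\begin{Th}
  \label{th:main}
  Let $\KK$ be a convex cone with a sub-invariant norm, and let
  $\alpha\in(0,1)$. A random element $\xi$ in $\KK$ is $\sas$ if and
  only if
  \begin{displaymath}
    \xi\deq Y_\sigma=c\sum_{k=1}^\infty\Gamma_k^{-1/\alpha}\eps_k
  \end{displaymath}
  for a finite measure $\sigma$ on $\Sph$, where
  $c=\sigma(\Sph)^{1/\alpha}$ and the $\eps_k$ have distribution
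  $\sigma/\sigma(\Sph)$. The series converges absolutely a.s., and
  $\sigma=0$ exactly when $\xi=\zero$ a.s.
\end{Th}
\begin{proof}
  Convergence and stability of the series were shown in
  Section~\ref{sec:series}. If $\xi$ is $\sas$, then
  $X_{ni}=n^{-1/\alpha}\xi_i$ satisfy \eqref{eq:large} by
  Lemma~\ref{lem:levy} and \eqref{eq:small} by Lemma~\ref{lem:tail}.
  By Lemma~\ref{lem:sums}, their sums converge weakly to $Y_\sigma$.
  By \eqref{eq:nsum}, each of these sums is distributed as $\xi$.

  If $\sigma=0$, then $Y_\sigma=\zero$. Otherwise, choose $R$ so large
  that, with positive probability, the norms of the points of $\Pi$ in
  the closed unit ball add up to at most $R$. Independently, and with
  positive probability, $\Pi$ has exactly one point outside this ball
  and the norm of that point exceeds $R$. When both events occur,
  $Y_\sigma\neq\zero$ by \eqref{eq:norm}.
\end{proof}

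\begin{remark}
  Theorem~\ref{th:main} covers both cases of \cite[Th.~7.14]{dmz}. It
  shows that Conditions \textbf{(C)}, \textbf{(E)}, \textbf{(S)} and
  \textbf{(W)} of that paper, the continuity requirements on
  characters, the compactness of the sphere and the assumption on the
  Gaussian component can all be omitted.
\end{remark}

\section{Laplace transforms of stable laws}
\label{sec:laplace}

In this section $\KK$ is any convex cone, possibly without a norm or
an origin, and $\alpha$ is any non-zero real number. Let
$x\mapsto x^\star$ be an involution on $\KK$, possibly the identity. A
\emph{character} is a map $\chi$ from $\KK$ to the closed complex unit
disk such that $\chi(\neutral)=1$, $\chi(x+y)=\chi(x)\chi(y)$ and
$\chi(x^\star)=\overline{\chi(x)}$. Put $(s\circ\chi)(x)=\chi(sx)$ for
$s>0$.

Fix a family $\KDU$ of characters that contains $\one$ and is closed
under products, complex conjugation and the maps $\chi\mapsto
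s\circ\chi$. Closure under conjugation is implicit in \cite{dmz},
where it is needed to speak of positive and negative definite
functions on $\KDU$; see also Example~\ref{ex:conj}. We assume the
following.
\begin{description}
\item[(C$'$)] Each $\chi\in\KDU$ is Borel and equals $|\chi|\chi''$
  for a continuous function $\chi''$ of modulus one. Some countable
  subfamily of $\KDU$ separates the points of $\KK$.
\end{description}
This is implied by Condition \textbf{(C)} of \cite{dmz}, which also
asks for semicontinuous moduli and strict separation. A random element
$\xi$ is \emph{proper} if $\P\{\xi=\neutral\}<1$ and
$\E\chi(\xi)\neq0$ for all $\chi\in\KDU$.

The next result is \cite[Th.~5.15]{dmz} under the weaker condition.
Its substance is the identification of the constants $a_n$. In place
of the analysis of self-similar laws and semicontinuous characters in
\cite{dmz}, we use a device familiar from Cauchy's functional
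equation, namely Steinhaus's theorem: if $B\subset\R$ has positive
Lebesgue measure, then $B-B$ contains a neighbourhood of zero
\cite[Th.~1.1.1]{bgt}. For the functional equation approach to stable
laws on the line, see \cite{pp}.

\begin{Th}
  \label{th:laplace}
  Under \textbf{\textup{(C$'$)}}, the following properties of a proper
  random element $\xi$ are equivalent.
  \begin{itemize}
  \item[(i)] For each $n\geq2$ there is a positive $a_n\neq1$ with
    $\xi_1+\cdots+\xi_n\deq a_n\xi$.
  \item[(ii)] $\xi$ is $\sas$ for some real $\alpha\neq0$.
  \item[(iii)] $\E\chi(\xi)=e^{-\phi(\chi)}$ on $\KDU$, where $\phi$
    is negative definite and, for some real $\alpha\neq0$,
    $\phi(s\circ\chi)=s^\alpha\phi(\chi)$ for all $s>0$ and
    $\chi\in\KDU$.
  \end{itemize}
  The same $\alpha$ serves in (ii) and (iii).
\end{Th}
\begin{proof}
  Clearly (ii) implies (i).

  \textsl{(i) implies (ii).} Put $u_n=\log a_n$. We first find a Borel
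  function $\psi:\R\to[0,\infty)$, not almost everywhere zero, such
  that
  \begin{equation}
    \label{eq:psi}
    \psi(t+u_n)=n\psi(t)\,,\qquad t\in\R,\ n\geq2\,.
  \end{equation}
  For $\chi\in\KDU$, the Borel function $L_\chi(t)=\E\chi(e^t\xi)$ has
  no zeros and satisfies $L_\chi(t+u_n)=L_\chi(t)^n$. So we may take
  $\psi=-\log|L_\chi|$ for some $\chi$, unless $|L_\chi|=1$ almost
  everywhere for every $\chi$.

  In the latter case, $L_\chi$ agrees almost everywhere with the
  continuous function $h_\chi(t)=\E\chi''(e^t\xi)$. Hence $|h_\chi|=1$
  and $h_\chi(t+u_n)=h_\chi(t)^n$ everywhere. If $h_\chi$ is constant,
  it therefore equals $1$. This cannot happen for all $\chi$ from the
  countable separating family, since then $e^t\xi=\neutral$ a.s.\ for
  some $t$. So some $h_\chi$ equals $e^{i\theta}$ with $\theta$
  continuous and non-constant. The function $\theta(t+u_n)-n\theta(t)$
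  is continuous with values in $2\pi\mathbb{Z}$, and so is constant.
  Thus $\psi(t)=|\theta(t+s)-\theta(t)|$ has the required properties
  if $s$ is chosen with $\theta(s)\neq\theta(0)$.

  Now choose $v>0$ such that $B=\{t:v\leq\psi(t)\leq2v\}$ has positive
  measure, and $\delta>0$ such that $(-\delta,\delta)\subset B-B$. By
  \eqref{eq:psi}, $\psi(t+ku_n-lu_2)=n^k2^{-l}\psi(t)$ for all
  integers $k,l$. Consequently,
  \begin{displaymath}
    |ku_n-lu_2|<\delta\quad\text{implies}\quad
    |k\log n-l\log2|\leq\log2\,.
  \end{displaymath}
  Since $u_2\neq0$, Dirichlet's approximation theorem provides such
  pairs with $k$ arbitrarily large. Along them, $l/k$ tends both to
  $u_n/u_2$ and to $\log n/\log2$. Hence $a_n=n^{1/\alpha}$ with
  $\alpha=(\log2)/u_2$. This proves \eqref{eq:stable} for integers
  $a,b$. It extends to rational $a,b$ by scaling, and to all $a,b>0$
  by continuity of the cone operations.

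  \textsl{(ii) implies (iii).} The Borel function
  $M(t)=\E\chi(t^{1/\alpha}\xi)$, $t>0$, has no zeros and satisfies
  $M(a+b)=M(a)M(b)$. As a measurable solution of Cauchy's equation, it
  equals $e^{-t\phi(\chi)}$ for a unique complex number $\phi(\chi)$.
  Replacing $\chi$ by $s\circ\chi$ turns $M(t)$ into $M(s^\alpha t)$,
  which gives the homogeneity. Each $e^{-t\phi}$ is a Laplace
  transform and so is positive definite. Therefore
  $\phi=\lim_{t\downarrow0}(1-e^{-t\phi})/t$ is negative definite.

  \textsl{(iii) implies (ii).} Both sides of \eqref{eq:stable} have
  the Laplace transform $e^{-(a+b)\phi}$, so it suffices to check that
  the transform determines the distribution of a random element
  $\eta$. Let $J=(\chi_1,\chi_2,\dots)$ list the countable separating
  family. The transform gives all mixed moments of the coordinates of
  $J(\eta)$ and their conjugates. By the Stone--Weierstrass theorem,
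  these determine the distribution of $J(\eta)$ on the compact product
  of disks. An injective Borel map between Polish spaces sends Borel
  sets to Borel sets \cite[Th.~15.1]{kechris}, so the distribution of
  $\eta$ is determined as well.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Cones covered by the representation theorem}

Theorem~\ref{th:main} applies to every separable Banach space,
reflexive or not, and to its closed convex cones. In the next two
examples the metric is complete and separable and satisfies
\begin{displaymath}
  d(x+y,x'+y')\leq d(x,x')+d(y,y')\,,\qquad
  d(ax,a'x')\leq a\,d(x,x')+|a-a'|\,\|x'\|\,.
\end{displaymath}
These inequalities give \eqref{eq:subinv} and the continuity of the
operations.

\begin{example}[Non-convex compact sets]
  Let $\KK$ consist of the non-empty compact subsets of $\R^d$, with
  Minkowski addition and the Hausdorff metric. As noted in
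  \cite[Ex.~8.19]{dmz}, characters do not separate its points, so
  harmonic analysis cannot describe its stable laws. By
  Theorem~\ref{th:main}, every $\sas$ random compact set with
  $\alpha\in(0,1)$ is nevertheless distributed as a Minkowski series
  \eqref{eq:lepage} of i.i.d.\ random compact sets.
\end{example}

\begin{example}[Probability measures under convolution]
  Let $\KK$ consist of the probability measures on $\R$ with finite
  first moment. Equip it with convolution, dilation and the
  Kantorovich metric. The sphere is not compact, and it is left open
  in \cite[Ex.~8.12]{dmz} whether L\'evy measures are carried by
  $\KK$. For $\alpha\in(0,1)$, Theorem~\ref{th:main} shows that every
  $\sas$ random measure is distributed as an infinite convolution
  \eqref{eq:lepage} with terms in $\KK$.
\end{example}

\subsection{Necessity of the assumptions}

\begin{example}[The exponent]
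  In $[0,\infty)$ with the usual operations, the constant $1$ is
  $\sas$ with $\alpha=1$, while \eqref{eq:lepage} diverges for
  $\alpha=1$ and $c>0$. So Theorem~\ref{th:main} does not extend to
  $\alpha=1$.
\end{example}

\begin{example}[Completeness]
  Take the open positive quadrant together with the origin, and a
  vector with independent positive $\sas$ coordinates. Its spectral
  measure is concentrated on the two missing axes, so it has no LePage
  representation in this cone. This example is given in
  \cite[Ex.~8.16]{dmz} to illustrate the role of a compact sphere. The
  Euclidean metric is incomplete here, and Theorem~\ref{th:main} shows
  that this is the actual obstruction.
\end{example}

\begin{example}[Conjugate characters]
  \label{ex:conj}
  Let $\KK$ be the closed upper complex half-plane with
  $z^\star=-\bar z$. The characters $\chi_t(z)=e^{itz}$, $t\geq0$,
  meet all requirements of Section~\ref{sec:laplace} except closure
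  under conjugation. Let the law of $\xi$ be the equal mixture of the
  standard Cauchy law on $\R$ and the point mass at $i$. Then
  $\E\chi_t(\xi)=e^{-t}$ has a homogeneous exponent. However, $\xi$ is
  not stable, since its imaginary part has a non-degenerate Bernoulli
  distribution.
\end{example}

\end{document}
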